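\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{A note on knot Floer homology and the Reidemeister trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial proof of Ni's theorem that a hyperbolic fibered knot whose next-to-top knot Floer homology has rank $1$ has fixed point free pseudo-Anosov monodromy. In a suitable nice Heegaard diagram, the next-to-top chain complex splits over free homotopy classes of loops in the knot complement, and the Reidemeister trace of the monodromy determines the Euler characteristics of the summands. No comparison with another Floer theory is needed.
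\end{abstract}

\section{Introduction}

For a fibered knot, the knot Floer homology of Ozsv\'ath--Szab\'o \cite{OSzKnot} and Rasmussen \cite{Ras} has rank $1$ in the top Alexander grading \cite{OSzContact}. The first term whose rank can depend on the monodromy is therefore the next-to-top term. Baldwin and Vela-Vick \cite{BVV} showed that it never vanishes. Extending work of Baldwin--Hu--Sivek \cite{BHS}, Ni \cite{Ni} found a strong restriction on the monodromy when this term is as small as possible. We give a simpler proof of his theorem.

\begin{thm}[Ni]\label{thm:Main}
Suppose that $K$ is a hyperbolic fibered knot in a closed, oriented $3$--manifold $Y$, that its fiber $F$ has genus $g$, and that
\[\rank\widehat{HFK}(Y,K,[F],g-1)=1.\]
Then the free isotopy class of the monodromy $\varphi$ contains a pseudo-Anosov map which fixes no point of $F$.
\end{thm}

The hypothesis holds, for instance, for all hyperbolic L-space knots in $S^3$.

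The two earlier proofs both pass through symplectic Floer homology and its computation by Cotton-Clay \cite{CC}. In \cite{Ni} and its sequel \cite{Ni2}, one gets there by a zero surgery on a connected sum, followed by the isomorphisms of Kutluhan--Lee--Taubes \cite{KLT} and Lee--Taubes \cite{LT}. Ghiggini and Spano \cite{GS} work over $\Z/2\Z$ and use an open-closed map to compare two exact triangles.

We replace symplectic Floer homology by a classical invariant, the Reidemeister trace $R(\varphi)$. This is an integral combination of free homotopy classes of loops in $Y\setminus K$. Write $\mu$ for the class of the meridian, and $\|\cdot\|$ for the sum of the absolute values of the coefficients. Theorem~\ref{thm:Main} follows in a few lines from the next inequality.

\begin{prop}\label{prop:Trace}
For every fibered knot $K\subset Y$ with fiber $F$ of genus $g\ge1$ and monodromy $\varphi$,
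\[
\rank\widehat{HFK}(Y,K,[F],g-1)+1\ \ge\ \|R(\varphi)-2\mu\|.
\]
\end{prop}

To prove it, we draw a Heegaard diagram in which each next-to-top generator is a single loop. The diagram is nice in the sense of Sarkar--Wang \cite{SW}, so the differential counts only bigons and rectangles, and these do not change the free homotopy class of the loop. It remains to take Euler characteristics. The differential is never computed, and from Floer theory we need only the Sarkar--Wang theorem and basic properties of $\widehat{HFK}$.

Our diagram is a four-pointed variant of the open book diagrams of Honda--Kazez--Mati\'c \cite{HKM} and Baldwin--Vela-Vick \cite{BVV}. One half of it is modeled on pictures of Auroux \cite{Auroux} and Zarev \cite{Zarev}. The idea of making an open book diagram nice by isotoping the monodromy is due to Plamenevskaya \cite{Plam}. The splitting we find imitates the splitting of symplectic Floer homology over Nielsen classes, and our Euler characteristic is a nonabelian version of a calculation in \cite{FJR}. The closest earlier argument is that of Alfieri and Tsang \cite{AT}. They view the generators in a diagram built from a veering branched surface as collections of loops, and refine the Spin$^c$ grading to count periodic points. Their application to $\widehat{HFK}$ assumes that the monodromy has no interior singularities and that the degeneracy slope is the meridian.

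Section~\ref{sect:Pre} collects the classical fixed point theory we use. In Section~\ref{sect:Arcs} we put two systems of arcs on $F$ in nice position. Proposition~\ref{prop:Trace} is proved in Section~\ref{sect:Trace}, and Theorem~\ref{thm:Main} in Section~\ref{sect:Main}.

\section{Preliminaries on fixed points}\label{sect:Pre}

The monodromy $\varphi$ is the identity on $\partial F$, and the exterior of $K$ is
\[
M=F\times\mathbb R\,/\,(x,s+1)\sim(\varphi(x),s).
\]
Fix a lift $\Phi$ of $\varphi$ to the universal cover $\widetilde F$. The deck group $G$ of $\widetilde M=\widetilde F\times\mathbb R$ is generated by the deck group $\pi$ of $\widetilde F$ and the map
\[
t(x,s)=(\Phi^{-1}(x),s+1).
\]
Let $\mathcal C$ be the set of conjugacy classes in $G$, that is, of free homotopy classes of loops in $M$. We write $[\,\cdot\,]$ for the projection $\Z G\to\Z\mathcal C$.

The {\it class} of a fixed point $x$ is the element of $\mathcal C$ represented by the loop $\{x\}\times[0,1]$. Points of $\partial F$ have class $\mu$. The {\it Reidemeister trace} $R(\varphi)\in\Z\mathcal C$ is the element in which the coefficient of $\kappa\in\mathcal C$ is the total index of the fixed points of class $\kappa$. It is unchanged by a free isotopy of $\varphi$, where we use the isotopy to identify the mapping tori.

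The trace formula of Reidemeister and Wecken computes $R(\varphi)$ from any cellular model. Let $X$ be a finite complex homotopy equivalent to $F$, and represent $\varphi$ by a cellular map of $X$. Lifts $\sigma_j$ of the $q$--cells form a basis of the left $\Z\pi$--module $C_q(\widetilde X)$. If $\Phi(\sigma_j)=\sum_k(J_q)_{jk}\sigma_k$, then
\begin{equation}\label{eq:RW}
R(\varphi)=\sum_q(-1)^q\,[\tr(tJ_q)].
\end{equation}
See \cite{Husseini}, and \cite[Section~1]{Jiang} for the formulation using the mapping torus.

If $K$ is hyperbolic, then $\varphi$ is freely isotopic to a pseudo-Anosov map $\psi$ \cite{Thurston}, which we take in standard form near $\partial F$. The following facts are classical; see \cite[Section~2]{JG}.
\begin{itemize}
\item[(P1)] The map $\psi$ has finitely many interior fixed points, all of nonzero index. A fixed point with $k\ge2$ prongs has index $1-k$ if the prongs are not rotated, and index $1$ otherwise.
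\item[(P2)] Distinct interior fixed points have distinct classes, and none of these classes is represented by a loop in $\partial M$.
\item[(P3)] If $\psi$ has fixed points on $\partial F$, then their total index is $-k$, where $k\ge1$ is the number of prongs at $\partial F$.
\end{itemize}

\section{Nice systems of arcs}\label{sect:Arcs}

We begin with an explicit model of $F$. Put $n=2g+1$, and take two copies $T_1,T_2$ of the triangle $\{0\le y\le x\le n+1\}$. For $i=1,\dots,n$, glue a short segment of the diagonal of $T_1$ centered at $c_i=(i,i)$ to the same segment of $T_2$, by the half turn about $c_i$. The result is an oriented surface of Euler characteristic $2-n$. Its boundary switches triangles at each gluing segment, and is connected because $n$ is odd. So we may identify this surface with $F$.

Let $a_i$ be the arc formed by the two segments $x=i$, and $b_j$ the arc formed by the two segments $y=j$. Put $a=\bigcup a_i$ and $b=\bigcup b_j$. See Figure~\ref{fig:Model}. The feature of this model that we will exploit is
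\begin{equation}\label{eq:Triangular}
b_i\cap a_i=\{c_i\},\qquad b_j\cap a_i=\emptyset\quad\text{if }j>i.
\end{equation}
In $T_k$, let $A_k=[\frac12,n+\frac12]\times\{0\}$ and $B_k=\{n+1\}\times[\frac12,n+\frac12]$. Put $A=A_1\cup A_2$ and $B=B_1\cup B_2$. These intervals occur on $\partial F$ in the cyclic order $A_1,B_1,A_2,B_2$. We call the four intervals between them {\it gaps}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \m/\s in {1/0,2/6.5}{
\begin{scope}[xshift=\s cm]
\foreach \p in {0,1,2,3}{\fill[gray!25] (\p,\p)--(\p+1,\p)--(\p+1,\p+1)--cycle;}
\fill[gray!25] (3,0) rectangle (4,1);
\draw (0,0)--(4,0)--(4,4)--cycle;
\foreach \p in {1,2,3}{
\draw[red,thick] (\p,0)--(\p,\p);
\draw[blue,thick] (\p,\p)--(4,\p);
\draw[line width=2pt] (\p-0.18,\p-0.18)--(\p+0.18,\p+0.18);
\node[above left] at (\p,\p) {$c_{\p}$};}
\node[below] at (2,0) {$A_{\m}$};
\node[right] at (4,2) {$B_{\m}$};
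\end{scope}}
\end{tikzpicture}
\caption{\label{fig:Model}The model for $g=1$. The $a_i$ are vertical and the $b_j$ horizontal. The thick segments are glued by half turns, and the regions meeting a gap are shaded.}
\end{figure}

A {\it $B$--basis} is a union $e$ of $n$ disjoint properly embedded arcs, with ends in the interior of $B$, which cut $F$ into two disks, one containing $A_1$ and the other $A_2$. Then $F$ deformation retracts to $B\cup e$. Isotopies of $B$--bases keep the ends in $B$. In the model, $b$ is a $B$--basis, since the rows of the two triangles are glued into two chains. Likewise, $a$ cuts $F$ into two disks, one containing $B_1$ and the other $B_2$.

Let $u\in\partial e_i$ and $v\in\partial e_j$ be consecutive ends on $B$, with $i\ne j$. The {\it slide} of $u$ over $e_j$ replaces $e_i$ by a push-off of $e_i\cup[u,v]\cup e_j$. This gives another $B$--basis, and can be undone by a slide.

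\begin{lem}\label{lem:Slides}
Any two $B$--bases are related by slides and isotopies.
\end{lem}
\begin{proof}
We reduce to the standard version of this fact \cite[Lemma~2.7]{BVV}: any two systems of $2g$ disjoint arcs which end in a given interval of $\partial F$ and cut $F$ into one disk are related by slides within that interval.

Let $e$ be a $B$--basis. As $B\cup e$ is connected, some arc, say $e_1$, joins $B_1$ to $B_2$. Slide all other ends in $B_2$ over $e_1$. Now the two sides of $e_1$ lie on different disks, so the other $2g$ arcs end in $B_1$ and cut $F$ into one disk. By sliding the end of $e_1$ in $B_1$ around this disk, we make $e_1$ the boundary parallel arc which cuts off $A_1$. It is then out of the way of all slides among the other arcs, and the standard version applies.
\end{proof}

\begin{defn}
Let $e$ be a $B$--basis transverse to $a$. A {\it region} is a component of $F\setminus(a\cup e)$. It is {\it marked} if it meets a gap. We call $e$ {\it nice} if every unmarked region is a bigon or a quadrilateral, counting corners on $\partial F$.
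\end{defn}

The basis $b$ is nice, since its unmarked regions are unit squares. In general, the sides of an unmarked region lie alternately on $a\cup B$ and on $e\cup A$. At least one lies on $a$ and at least one on $e$, since each component of $F\setminus a$ or of $F\setminus e$ contains a gap. Hence, if $e$ is nice, an unmarked region meeting $\partial F$ is a quadrilateral with exactly one side on $\partial F$.

\begin{lem}\label{lem:Nice}
Every $B$--basis is isotopic to a nice one.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Slides}, it suffices to treat a basis $e'$ obtained from a nice basis $e$ by one slide. Keep the notation $u,v,e_i,e_j$, and draw the new arc very close to $e_i\cup[u,v]\cup e_j$. Let $D$ be the region adjacent to $[u,v]$, and $L$ the region on the other side of $e_i$ at $u$.

The arc $e_j$ meets $a$, since otherwise it would be parallel into $B$. So $a$ cuts the thin strip between $e_j$ and the new arc into a first piece, which is joined to $L$, and some quadrilaterals. Thus $D$ loses its two corners $u,v$, the region $L$ gains two corners, and the other old regions keep their shape. If $L$ is marked, then $e'$ is nice. Otherwise the only offending region is a hexagon $H$, whose sides lie in cyclic order on
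\[B,\ e',\ a,\ e',\ a,\ e'.\]
Note that the side opposite to either side on $a$ is adjacent to the side on $B$.

We remove $H$ by one finger move, along a path $\delta$ chosen as follows. The component of $F\setminus e'$ containing $H$ contains a gap. So there is a chain of regions $D_0,D_1,\dots,D_m=H$, with $D_0$ marked, in which consecutive regions share a side on $a$. Take a shortest such chain. Then $D_1,\dots,D_{m-1}$ are distinct unmarked quadrilaterals, each with two opposite sides on $a$ and hence no side on $B$. The path $\delta$ starts just inside $D_0$, follows the chain into $H$, and leaves $H$ through the side opposite to the one it entered. It then runs parallel to $B$, away from $H$, and stops as soon as it enters a marked region. On this last stretch it crosses only $e'$, and it passes through distinct quadrilaterals which do have a side on $B$. So $\delta$ is embedded and visits no unmarked region twice.

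Push the $m$ strands of $a$ crossed by $\delta$ along $\delta$ to its end, as nested fingers. The unmarked regions which are created or changed are as follows.
\begin{itemize}
\item Each $D_k$ with $0<k<m$ is split in two. Each half extends between two adjacent fingers up to the exit side of $H$, and is a quadrilateral.
\item The hexagon $H$ leaves two pieces, each with three old corners and one new corner.
\item Each quadrilateral on the last stretch is sliced into quadrilaterals.
\item The fingertips cut one bigon and $m-1$ quadrilaterals out of the final marked region.
\end{itemize}
So all unmarked regions are now bigons or quadrilaterals. To leave $a$ fixed, apply the inverse ambient isotopy to $e'$ instead.
\end{proof}

\section{Knot Floer homology and the Reidemeister trace}\label{sect:Trace}

Apply Lemma~\ref{lem:Nice} to $\varphi(b)$. Any motion of the ends can be undone in a collar of $B$ disjoint from $a$. So after isotoping $\varphi$ rel $\partial F$, we may assume that $\varphi(b)$ is nice. In $M$, define
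\begin{gather*}
\Sigma=\big(F\times\{0,\tfrac12\}\big)\cup\big(A\times[0,\tfrac12]\big)\cup\big(B\times[\tfrac12,1]\big),\\
\alpha_i=\partial\big(a_i\times[0,\tfrac12]\big),\qquad\beta_j=\partial\big(b_j\times[\tfrac12,1]\big).
\end{gather*}
On $F\times\{\frac12\}$ we see the arcs $a$ and $b$, and on $F\times\{0\}$ we see $a$ and $\varphi(b)$.

Up to isotopy, $\Sigma$ is the usual Heegaard surface of the open book, made of two pages, punctured once in each gap. The complement of the $\alpha$--curves has two planar components. Each contains one of $B_1,B_2$ and the two punctures at its ends. The same holds for the $\beta$--curves and $A_1,A_2$. So we have a four-pointed Heegaard diagram for $K$, or equivalently a sutured diagram for $M$ with four meridional sutures \cite{JuSutured}.

This diagram is admissible. Indeed, two opposite quadrants at $c_i$ lie in regions meeting $\partial\Sigma$, so the multiplicities of a periodic domain in the other two quadrants add up to zero. A nonnegative periodic domain thus vanishes near every $c_i$. Its boundary then contains no $\alpha_i$ or $\beta_i$, so it is zero.

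The diagram is also nice, meaning that every region disjoint from $\partial\Sigma$ is a bigon or a quadrilateral. Such a region is either an unmarked region of one page, or two unmarked quadrilaterals joined along their sides on $\partial F$.

Let $C$ be the Floer chain complex of the diagram, with rational coefficients. The choice of signs in the differential will play no role. We use three standard facts.
\begin{itemize}
\item[(F1)] The rank $r_s$ of $\widehat{HFK}(Y,K,[F],s)$ satisfies $r_s=r_{-s}$, $r_g=1$, and $r_s=0$ for $s>g$ \cite{OSzKnot,OSzContact}.
\item[(F2)] The extra pair of basepoints tensors $\widehat{HFK}$ with a group of rank two, supported in two adjacent Alexander gradings. Thus, up to an overall shift, $H_*(C)$ has rank $r_s+r_{s+1}$ in Alexander grading $s$. See \cite{MOS}, and \cite[Section~9]{JuPolytope} for general manifolds and integer coefficients.
\item[(F3)] In a nice diagram, if $\by$ appears in $\partial\bx$, then there is an embedded bigon or rectangle in $\Sigma$ from $\bx$ to $\by$, and the two generators differ only at its corners. See \cite[Theorem~3.3]{SW} and \cite[Theorem~7.4]{JuDecomp}.
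\end{itemize}

Regard a point of $\beta_j\cap\alpha_i$ as a directed edge $j\to i$ of a graph with vertices $1,\dots,n$. A generator of $C$ is then a collection of disjoint directed cycles covering all the vertices. Give an edge {\it degree} $0$ if it lies in $F\times\{\frac12\}$, and degree $1$ if it lies in $F\times\{0\}$. The degree of a set of edges is the sum of their degrees. By (\ref{eq:Triangular}),
\begin{equation}\label{eq:Acyclic}
\text{the only cycles of degree $0$ are the loops $c_1,\dots,c_n$.}
\end{equation}

\begin{lem}\label{lem:Rank}
The generators of degree $1$ span a direct summand $C^1$ of the complex $C$, and $\rank H_*(C^1)=r_{g-1}+1$.
\end{lem}
\begin{proof}
Join $\bx$ to $\by$ along the $\alpha$--curves and return along the $\beta$--curves. The difference of the Alexander gradings of $\bx$ and $\by$ is the intersection number of this $1$--cycle with a fiber. Using the fiber $F\times\{\frac14\}$, we see that the degree agrees with the Alexander grading, up to an overall sign and shift. There are no generators of negative degree, and by (\ref{eq:Acyclic}) there is exactly one of degree $0$. So degree $0$ is an extremal grading of $H_*(C)$, and degree $1$ is the next one. Now apply (F1) and (F2).
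\end{proof}

Choose lifts $\tilde a_i,\tilde b_i\subset\widetilde F$ which cross each other over $c_i$. They give lifts
\[
\tilde\alpha_i=\partial\big(\tilde a_i\times[0,\tfrac12]\big),\qquad\tilde\beta_i=\partial\big(\tilde b_i\times[\tfrac12,1]\big)
\]
in $\widetilde M$. For an edge $p\colon j\to i$, the lift of $p$ on $\tilde\beta_j$ lies on a unique translate $\ell(p)\tilde\alpha_i$ of $\tilde\alpha_i$. This defines a {\it label} $\ell(p)\in G$, and $\ell(c_i)=1$.

By (\ref{eq:Acyclic}), a generator $\bx$ of $C^1$ consists of one cycle $p_1,\dots,p_k$ of degree $1$, together with the loops $c_i$ at the remaining vertices. Define
\[
\kappa(\bx)=[\ell(p_1)\cdots\ell(p_k)]\in\mathcal C.
\]

\begin{lem}\label{lem:Split}
If $\bx,\by$ are generators of $C^1$ and $\by$ appears in $\partial\bx$, then $\kappa(\bx)=\kappa(\by)$.
\end{lem}
\begin{proof}
The bigon or rectangle provided by (F3) lifts to $\widetilde M$. In particular the two corners of a bigon have the same label, which settles that case.

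A rectangle replaces two edges $p,p'$ of $\bx$ by two edges $q,q'$ of $\by$, and changes the underlying permutation by a transposition. So it splits one cycle in two, or merges two cycles. Exchanging the roles of $\bx$ and $\by$ if necessary, we may assume that $q$ and $q'$ lie on different cycles of $\by$. One of these cycles has degree $0$, so we may assume $q'=c_i$. The other three corners then have the form
\[
p\colon j\to i,\qquad p'\colon i\to k,\qquad q\colon j\to k,
\]
and the degree $1$ cycle of $\by$ is obtained from that of $\bx$ by replacing the consecutive edges $p,p'$ with $q$.

Lift the rectangle so that one side lies on $\tilde\beta_j$. Going around through the corners $p,c_i,p'$, we find the other three sides on
\[\ell(p)\tilde\alpha_i,\qquad \ell(p)\tilde\beta_i,\qquad \ell(p)\ell(p')\tilde\alpha_k.\]
The last side meets $\tilde\beta_j$ at a lift of $q$. Hence $\ell(q)=\ell(p)\ell(p')$.
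\end{proof}

Orient the arcs so that $b_i\cdot a_i=1$. Orient $\Sigma,\alpha_i,\beta_j$ to agree with $F,a_i,b_j$ on $F\times\{\frac12\}$, and let $\varepsilon(p)$ be the sign of $p\in\beta_j\cap\alpha_i$. The $\Z/2\Z$--grading of a generator $\bx$ is recorded by $\varepsilon(\bx)$, the product of the signs of its points and the sign of its permutation.

\begin{lem}\label{lem:Euler}
Summing over the generators of $C^1$, we have
\[
\sum_{\bx}\varepsilon(\bx)\,\kappa(\bx)=R(\varphi)-2\mu.
\]
\end{lem}
\begin{proof}
Let $U$ and $V$ be the matrices over $\Z G$ whose $(j,i)$ entries are the sums of $\varepsilon(p)\ell(p)$ over the edges $p\colon j\to i$ of degree $0$ and of degree $1$, respectively. By (\ref{eq:Triangular}), $U=I+N$ with $N$ strictly upper triangular.

A cycle of degree $1$ and length $k$ is an edge of degree $1$ followed by $k-1$ edges of degree $0$ along which the index increases. Conversely, every closed walk of this form has distinct vertices. As a permutation, such a cycle has sign $(-1)^{k-1}$. Therefore
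\begin{equation}\label{eq:Sum}
\sum_{\bx}\varepsilon(\bx)\,\kappa(\bx)=\sum_{k\ge1}(-1)^{k-1}[\tr(VN^{k-1})]=[\tr(VU^{-1})].
\end{equation}

Let $\widetilde B\subset\widetilde F$ be the preimage of $B$. Since $F$ deformation retracts to $B\cup b$, the $\tilde b_j$ form a $\Z\pi$--basis of $H_1(\widetilde F,\widetilde B)$. Write $\Phi(\tilde b_j)=\sum_kJ_{jk}\tilde b_k$. The equivariant intersection number
\[
\langle\xi,a_i\rangle=\sum_{h\in\pi}(\xi\cdot h\tilde a_i)\,h,\qquad \xi\in H_1(\widetilde F,\widetilde B),
\]
is $\Z\pi$--linear in $\xi$, and $U_{ji}=\langle\tilde b_j,a_i\rangle$. A point $(x,1)$ of $\tilde\beta_j$ lies on $th\tilde\alpha_i$ exactly when $\Phi(x)\in h\tilde a_i$. Since the two pages are oppositely oriented in $\Sigma$, this gives
\[
V_{ji}=-t\,\langle\Phi(\tilde b_j),a_i\rangle=-t\,(JU)_{ji}.
\]
So (\ref{eq:Sum}) equals $-[\tr(tJ)]$.

Finally, view $B\cup b$ as a graph with vertices $B_1,B_2$ and edges $b_j$, and apply (\ref{eq:RW}). Both vertices are fixed and have class $\mu$, so $R(\varphi)=2\mu-[\tr(tJ)]$.
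\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Trace}]
By Lemma~\ref{lem:Split}, $C^1$ is a direct sum of complexes indexed by $\mathcal C$. By Lemma~\ref{lem:Euler}, their Euler characteristics are the coefficients of $R(\varphi)-2\mu$. Hence $\rank H_*(C^1)\ge\|R(\varphi)-2\mu\|$, and Lemma~\ref{lem:Rank} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sect:Main}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $\psi$ be the pseudo-Anosov representative of $\varphi$, so that $R(\psi)=R(\varphi)$. Let $m$ be the number of its interior fixed points, and let $-k$ be the total index of its fixed points on $\partial F$. By (P3), $k\ge0$, with equality only if $\psi$ has no fixed point on $\partial F$.

By (P1) and (P2), there are $m$ nonperipheral classes with nonzero coefficient in $R(\varphi)-2\mu$. The coefficients of the peripheral classes add up to $-k-2$. So Proposition~\ref{prop:Trace} gives
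\begin{equation}\label{eq:Bound}
\rank\widehat{HFK}(Y,K,[F],g-1)+1\ \ge\ m+k+2.
\end{equation}
The left side equals $2$ by hypothesis. Hence $m=k=0$, and $\psi$ fixes no point of $F$.
\end{proof}

\begin{rem}
The inequality (\ref{eq:Bound}) holds for every hyperbolic fibered knot, and its proof works over any field. It recovers the bound of \cite{Ni2,GS} that $\psi$ has at most $r_{g-1}-1$ interior fixed points. Since we use only Euler characteristics, we do not recover the isomorphisms with symplectic Floer homology proved in those papers.
\end{rem}

\end{document}
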